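\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\WW{\mathbb W}
\def\sE{\mathscr E}\def\sP{\mathscr P}\def\sM{\mathscr M}\def\sN{\mathscr N}
\def\sW{\mathscr W}\def\sL{\mathscr L}\def\cK{\mathcal K}\def\cF{\mathcal F}
\def\d{\mathrm d}\def\ep{\varepsilon}\def\mi{\mu_\infty}\def\la{\lambda}
\def\Re{\operatorname{Re}}\def\Tr{\operatorname{Tr}}

\title{\bf Linearized Stability for Distribution-Dependent SDEs with Degenerate and Distribution-Dependent Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

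\begin{document}
\maketitle

\begin{abstract}
We prove the principle of linearized stability for distribution dependent SDEs whose diffusion coefficient may depend on the distribution and may vanish. In a generalized Kantorovich--Rubinstein metric, a stationary distribution is locally exponentially stable if and only if the linearized equation is exponentially stable, and the optimal exponents of the two equations coincide. This holds although the nonlinear semigroup need not be differentiable in the metric. When the frozen equation is contractive, we also obtain nonlinear instability, the possible decay exponents of convergent solutions, and a first order description of the laws attracted by a saddle. Examples show that the conditions on the metric and on the interaction kernel cannot be dropped, and that the optimal exponent need not be attained.
\end{abstract}

\noindent AMS Subject Classification (2020): primary 60H10; secondary 35B35, 37L15

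\noindent Keywords: distribution dependent SDEs; degenerate noise; linearized stability; optimal rate; stable set

\section{Introduction}

Distribution dependent SDEs (DDSDEs) go back to McKean \cite{McK}. Since Dawson's work \cite{Daw}, it has been known that they can have several stationary distributions. Convergence to a given one is then a local question. For gradient systems it can be studied with the free energy \cite{Tam,Tug,MR}, and \cite{MR} includes kinetic equations. Hua, Wang and Xie \cite{HWX} treat locally elliptic, distribution dependent noise under a smallness condition on the interaction. For equations without noise, sufficient conditions for Lyapunov stability are given in \cite{AV}.

Linearization requires neither a gradient structure nor a small interaction. Cormier \cite{Co} used it to find a spectral criterion for stability in the Wasserstein distance $\WW_1$, for pair interactions and additive noise. Zhang \cite[Theorem 2.1]{Z} proved local exponential convergence for general drifts in a generalized Kantorovich--Rubinstein metric, assuming exponential decay of the frozen and of the linearized semigroup. That theorem is our starting point. Later, Zhang \cite{Z2} gave an instability criterion. Chan-ashing and Cormier \cite{CC} showed that linear and nonlinear stability in $\WW_1$ are equivalent for additive noise and $C_b^2$ pair interactions. Fan and Zhang \cite{FZ} obtained local convergence in negative Sobolev norms and, under an ultracontractive bound, in $\WW_p$. In all five papers the diffusion coefficient is invertible and independent of the distribution. We remove both restrictions.

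Let $B_t$ be a $d'$-dimensional Brownian motion. We study on $\R^d$
\begin{equation}\label{main}
\d X_t=b(X_t,\mu_t)\d t+\sigma(X_t,\mu_t)\d B_t,\qquad \mu_t=\sL_{X_t}.
\end{equation}
Let $\mi$ be a stationary distribution, $\bar b=b(\cdot,\mi)$, $\bar\sigma=\sigma(\cdot,\mi)$ and $\nu_t=\mu_t-\mi$. Let $L_\mu$ be the generator of \eqref{main} with the law frozen at $\mu$, and let $D^F$ denote the linear functional derivative. Formally,
\begin{gather*}
\partial_t\nu_t(f)=\nu_t\big((L_{\mi}+\bar A)f\big)+\nu_t\big((L_{\mu_t}-L_{\mi})f\big)+o(\|\nu_t\|),\\
\bar Af(y)=\int\Big\{D^F_{\mi}b(x,y)\cdot\nabla f(x)+\Tr\big(D^F_{\mi}\sigma(x,y)\bar\sigma(x)^*\nabla^2f(x)\big)\Big\}\mi(\d x).
\end{gather*}
The term $\nu_t((L_{\mu_t}-L_{\mi})f)$ looks quadratic in $\nu_t$, but it contains derivatives of $f$. Elliptic smoothing is what makes it negligible in \cite{Z}. Without smoothing it can contribute at first order to the distance between $\mu_t$ and $\mi$, and the map $\mu_0\mapsto\mu_t$ need not be differentiable at $\mi$ (Example \ref{sharp}). The abstract principle of linearized stability \cite{DS} is therefore not available.

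Our main result, Theorem \ref{thm1}, says that the linearized semigroup $Q_t$ nevertheless decides exponential stability and gives the exact exponent. The proof rests on two observations. First, the linearization is accurate on families of test functions with equicontinuous gradients. Second, its error in the full metric is controlled by one such family, generated by the interaction kernel. Theorem \ref{thm2} applies the same argument to equilibria which need not be stable.

Several ingredients are borrowed. The metric comes from \cite{Z}, and the construction of $Q_t$ through a Volterra equation follows \cite{Co,CC}. Estimating the mean field separately from the distribution is familiar from Landau damping, see e.g.\ \cite{DFG}. The inequality between a strong and a weak norm that we iterate is in the spirit of \cite{ITM}. The cone and degree arguments in Section 5 adapt the methods of Perron and Wa\.zewski, see \cite[Chapter X]{Har}.

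Section 2 contains the results and examples. Section 3 deals with diffusions driven by a prescribed mean field, and Section 4 constructs $Q_t$. The main results are proved in Section 5 and the examples in Section 6.

{\bf Notation:} We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\mu(f)=\int f\d\mu$. The norm of $L^p(\P)$ is $\|\cdot\|_p$. For an operator $P$ on functions, $\mu P$ is the functional $f\mapsto\mu(Pf)$. The Laplace transform is $\hat\theta(z)=\int_0^\infty e^{-zt}\theta(t)\d t$. Constants $C$ may change from line to line.

\section{Main Results}

Let $\phi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing, with $\phi(0)=0<\phi(1)$ and $\phi(s)/s$ nonincreasing. Then
\begin{equation}\label{phi}
\phi(cs)\le(1+c)\phi(s),\qquad \phi(s)\ge\phi(1)(s\wedge1),\qquad c,s\ge0.
\end{equation}
Let $1\le V\in C^2(\R^d)$. Denote by $\sP_{V,\phi}$ the probability measures which integrate $(1+\phi(|\cdot|))V$, and by $\sM$ the vector space of multiples of differences of such measures. Put
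\[
\|f\|=\sup_{x\ne y}\frac{|f(x)-f(y)|}{\phi(|x-y|)(V(x)+V(y))},\qquad
\|\nu\|=\sup_{\|f\|\le1}|\nu(f)|,\quad\nu\in\sM .
\]
For $V\equiv1$ and $\phi(s)=s$ we have $\|\mu-\mu'\|=2\WW_1(\mu,\mu')$.

Let $\rho\equiv1$. If $\phi(s)=s$, the choice $\rho(x)=\langle x\rangle$ is also allowed. For a vector or matrix valued function $u$, put
\[
|u|_0=\sup_x\frac{|u(x)|}{\rho(x)},\qquad |u|_1=|u|_0+\sup_{x\neq y}\frac{|u(x)-u(y)|}{\phi(|x-y|)}.
\]
We make the following assumptions, in which $K$ is a constant.

\begin{description}
\item[(A1)] $\bar b$ is locally Lipschitz, $\bar\sigma$ is Lipschitz, and
\begin{gather*}
(\bar b(x)-\bar b(y))\cdot(x-y)\le K|x-y|^2,\qquad |\bar\sigma|\le K\rho,\\
\bar b\cdot\nabla V\le KV,\qquad \rho|\nabla V|+\rho^2|\nabla^2V|\le KV.
\end{gather*}
The measure $\mi\in\sP_{V,\phi}$ is invariant for the semigroup $P_t$ of the frozen equation
\[\d X^x_t=\bar b(X^x_t)\d t+\bar\sigma(X^x_t)\d B_t,\qquad X_0^x=x.\]
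\item[(A2)] One of the following holds, where $H(\mu)$ is a function on $\R^d$ and $H(\mi)=0$.
\begin{itemize}
\item[(S)] $\phi(s)\le Ks$, $\bar b$ and $\bar\sigma$ are $C^1$, and $(b,\sigma)(\cdot,\mu)=(\bar b,\bar\sigma)+H(\mu)$.
\item[(G)] $\rho\equiv1$, $\sigma(\cdot,\mu)=\bar\sigma$ and $b(\cdot,\mu)=\bar b+\bar\sigma H(\mu)$.
\end{itemize}
\end{description}
In the smooth case (S), the last identity only defines $H$, so no structure is imposed on the noise. The Girsanov case (G) allows every $\phi$.

Let $\sE$ be the Banach space of functions $f$ with $\|f\|<\infty$ and $\mi(f)=0$, which in case (S) are also required to be $C^1$. The norms of operators and functionals on $\sE$ are again written $\|\cdot\|$.

\begin{description}
\item[(A3)] $|H(\mu)-H(\mu')|_1\le K\|\mu-\mu'\|$ on $\sP_{V,\phi}$. There is a kernel $a(x,y)$ such that the components of $a_x:=a(x,\cdot)$ belong to $\sE$ and
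\begin{equation}\label{diffH}
\Big|H(\mu)-\int a(\cdot,y)\mu(\d y)\Big|_0=o(\|\mu-\mi\|)\quad\text{as }\|\mu-\mi\|\to0.
\end{equation}
In case (S), the family $\{\nabla a_x/\rho(x):x\in\R^d\}$ is equicontinuous at every point.
\end{description}

By a solution of \eqref{main} we mean a weak solution for which $t\mapsto\mu_t$ is continuous in $\sP_{V,\phi}$. Well-posedness near $\mi$ is proved in Lemma \ref{wp}. We call $\mi$ \emph{locally exponentially stable} if there are $\delta,C,\la>0$ such that, whenever $\|\mu_0-\mi\|\le\delta$, the solution is global and
\begin{equation}\label{stab}
\|\mu_t-\mi\|\le Ce^{-\la t}\|\mu_0-\mi\|,\qquad t\ge0.
\end{equation}

We now define the linearized equation. A \emph{control} on $[0,T]$ is a Borel function $u_t(x)$, with values in the same space as $H(\mu)$, such that $[u]:=\sup_{t\le T}|u_t|_1<\infty$. In case (S) we write $u=(u^b,u^\sigma)$ and let $\eta=\eta^{x,e,u}$ solve
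\begin{equation}\label{eta}
\d\eta_t=\big(\nabla_{\eta_t}\bar b+u^b_t\big)(X_t^x)\d t+\big(\nabla_{\eta_t}\bar\sigma+u_t^\sigma\big)(X_t^x)\d B_t,\qquad\eta_0=e.
\end{equation}
For $f\in\sE$, the linear response of $\mi$ to $u$ is $D_t[u]f=\mi(G^u_tf)$, where
\[
G_t^uf(x)=\begin{cases}\E[\nabla f(X_t^x)\cdot\eta_t^{x,0,u}]&\text{in case (S)},\\[2pt]
\E[f(X_t^x)\int_0^tu_s(X_s^x)\cdot\d B_s]&\text{in case (G)}.\end{cases}
\]
For $\nu\in\sM$, let $w=w^\nu$ be the control which solves the linear Volterra equation
\begin{equation}\label{volt}
w_t(x)=\nu(P_ta_x)+D_t[w]a_x,
\end{equation}
and set
\begin{equation}\label{defQ}
Q_t=P_t+R_t,\qquad R_tf(y)=D_t[w^{\delta_y-\mi}]f .
\end{equation}
This gives a meaning to $e^{t(L_{\mi}+\bar A)}$ that uses no second derivatives. Finally, let
\[
\Lambda(t)=\sup_{\mi\ne\mu\in\sP_{V,\phi}}\frac{\|(\mu-\mi)Q_t\|}{\|\mu-\mi\|}\le\|Q_t\|,\qquad
\la_*=-\limsup_{t\to\infty}\frac1t\log\Lambda(t).
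\]

\begin{thm}\label{thm1}
Assume {\bf(A1)}--{\bf(A3)}.

(1) $Q_t$ is a semigroup of bounded operators on $\sE$. For each $f\in\sE$ and $t\ge0$, we have $\nu_t(f)=\nu_0(Q_tf)+o(\|\nu_0\|)$ as $\|\nu_0\|\to0$.

(2) $\mi$ is locally exponentially stable if and only if $\la_*>0$. In that case there is one $\delta>0$ for which \eqref{stab} holds with every $\la\in(0,\la_*)$ and some $C=C_\la$. For $\la>\la_*$, \eqref{stab} fails for all $C$ and $\delta$.

(3) In case (G), suppose that the error in \eqref{diffH} is $O(\|\mu-\mi\|^{1+\alpha})$ for some $\alpha\in(0,1]$. If $\|Q_t\|\le C(1+t)^ke^{-\la t}$ with $\la>0$ and $k\ge0$, then $\|\nu_t\|\le C'(1+t)^ke^{-\la t}\|\nu_0\|$ for all $t\geq0$ and all small $\|\nu_0\|$.
\end{thm}

\begin{rem}
Theorem \ref{thm1} contains the convergence statement of \cite[Theorem 2.1]{Z}, apart from the form of the constants. By Lemma \ref{ident}, hypotheses (H0)--(H4) of \cite{Z} place us in case (G) with $\alpha=1$, and $Q_t$ is the semigroup used there. That theorem also assumes that $P_t$ decays at a rate $\la_P$ in $\|\cdot\|$ and $Q_t$ at a rate $\la_Q$ in $L^2(\mi)$. The proof of \cite[Lemma 5.2]{Z} then gives the hypothesis of (3) with $\la=\la_P\wedge\la_Q$, where $k=0$ if $\la_P\neq\la_Q$ and $k=1$ otherwise.

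Besides the restrictions on the noise, assertion (2) dispenses with second derivatives of the coefficients, the Dini condition on $\phi$, moments of all orders, and differentiability in $\mu$ away from $\mi$. In case (S), our $\delta$ comes from a compactness argument and is not explicit.
\end{rem}

The next results express $\la_*$ through eigenvalues and describe the convergence near equilibria that need not be stable. They use the following condition from \cite{Z}:
\begin{equation}\label{contr}
\|P_t\|\le C_Pe^{-\la_Pt},\qquad t\ge0,\quad\text{for some }C_P,\la_P>0.
\end{equation}
Let $\Sigma$ be the set of $z\in\mathbb C$ with $\Re z>-\la_P$ such that $Q_tf=e^{zt}f$ for all $t\ge0$ and some $f\ne0$ in the complexification of $\sE$.

\begin{thm}\label{thm2}
Assume {\bf(A1)}--{\bf(A3)} and \eqref{contr}.

(1) For every $\omega>-\la_P$ the set $\Sigma\cap\{\Re z\ge\omega\}$ is finite, and
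\[\la_*\wedge\la_P=\la_P\wedge\inf\{-\Re z:z\in\Sigma\}.\]
Thus $\mi$ is locally exponentially stable if and only if $\Sigma\cap\{\Re z\ge0\}=\emptyset$.

(2) If $\Re z>0$ for some $z\in\Sigma$, then $\mi$ is unstable: there are solutions which start arbitrarily close to $\mi$ and leave a fixed ball around it.

(3) If a solution satisfies $\|\nu_t\|\to0$, then either $\limsup_{t\to\infty}t^{-1}\log\|\nu_t\|\le-\la_P$, or $t^{-1}\log\|\nu_t\|\to\Re z$ for some $z\in\Sigma$.

(4) Suppose that $\Sigma\cap i\R=\emptyset$. The spectral subspace $\sN\subset\sE$ of $Q_1$ for $\{|\zeta|>1\}$ is finite dimensional. Let $\pi\nu\in\sN^*$ be the restriction of $\nu$ to $\sN$, and $|\pi\nu|$ its norm. There is $\delta>0$ such that the set
\[\sW=\Big\{\mu_0:\ \text{the solution is global and }\sup_{t\ge0}\|\nu_t\|\le\delta\Big\}\]
has the following properties. Estimate \eqref{stab} holds on $\sW$, with $C=C_\la$, for every
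\[0<\la<\la_s:=\la_P\wedge\inf\{-\Re z:z\in\Sigma,\ \Re z<0\}.\]
Moreover, as $\nu=\mu-\mi\to0$,
\begin{equation}\label{dist}
|\pi\nu|-o(\|\nu\|)\le\inf_{\mu'\in\sW}\|\mu-\mu'\|\le C|\pi\nu|+o(\|\nu\|).
\end{equation}
\end{thm}

So, to first order, $\sW$ is given by the $\dim\sN$ linear constraints $\pi\nu=0$. We do not claim that it is a manifold. When the noise is sufficiently mixing, condition \eqref{contr} is itself necessary for stability.

\begin{cor}\label{nec}
Assume {\bf(A1)}--{\bf(A3)}. Suppose that $\mi$ has full support and that $\mi(|P_tf|)\to0$ for all $f\in\sE$. Then $\mi$ is locally exponentially stable if and only if \eqref{contr} holds and $\Sigma\cap\{\Re z\ge0\}=\emptyset$.
\end{cor}

Convergence in $\WW_p$ also requires no smoothing. The following hypotheses are not comparable with those of \cite{FZ}, which assume ellipticity but only $\WW_p$-Lipschitz drifts.

\begin{cor}\label{Wp}
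Assume {\bf(A1)}--{\bf(A3)} in case (S), and $\la_*>0$. Let $p\ge1$, $V\le K\langle\cdot\rangle^{p-1}$ and $\mi(|\cdot|^p)<\infty$. Suppose that $\WW_p(\mu P_t,\mi)\le Ce^{-\la_0t}\WW_p(\mu,\mi)$ for all $t\geq 0$ and all $\mu$ in a $\WW_p$-ball around $\mi$. Then, for $0<\la<\la_0\wedge\la_*$, we have $\WW_p(\mu_t,\mi)\le C'e^{-\la t}\WW_p(\mu_0,\mi)$ for all $\mu_0$ in a smaller ball.
\end{cor}

For interactions of finite rank, $\Sigma$ is the zero set of a determinant, as in \cite{Co} for elliptic equations.

\begin{prp}\label{det}
Assume {\bf(A1)}--{\bf(A3)} and \eqref{contr}. Let $a(x,y)=\sum_{j=1}^kh_j(x)g_j(y)$, where $|h_j|_1<\infty$ and the $g_j\in\sE$ are linearly independent. There is a matrix function $\Theta$ such that, for bounded Borel $c$,
\[D_t[ch_j]g_i=\int_0^t\Theta_{ij}(t-s)c(s)\d s.\]
The transform $\hat\Theta(z)$ converges absolutely for $\Re z>-\la_P$, and $\Sigma$ is the set of zeros of $\det(I-\hat\Theta(z))$ in this half-plane. If $k=1$ and $z$ is a simple zero, its generalized eigenspace is spanned by $\int_0^\infty e^{-zt}P_tg_1\,\d t$.
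\end{prp}

In the examples, $V\equiv1$, and $\phi(s)=s$ unless we say otherwise.

\begin{exa}\label{dawson}
Let $\beta>1$, and consider Dawson's drift with a general noise:
\[\d X_t=\big(X_t-X_t^3-\beta(X_t-\E X_t)\big)\d t+\sigma(X_t,\mu_t)\d B_t.\]

(1) Let $\sigma=\sigma(x)$ be any $C^1$ function with bounded derivative; it may vanish on any closed set. Let $\Psi(m)$ be the mean of the invariant law of the equation with $\E X_t$ replaced by $m$. A stationary distribution with mean $m$ is locally exponentially stable if and only if $\Psi'(m)<1$. It is unstable if $\Psi'(m)>1$.

(2) Let $\sigma(X_t,\mu_t)=\kappa(X_t-\E X_t)$, with any $\kappa\in\R$. Then $\delta_{\pm1}$ are locally exponentially stable with $\la_*\ge2\wedge(\beta-1)$, and $\la_*=2$ if $\beta>3$. At $\delta_0$, Theorem \ref{thm2}(4) applies with $\la_s=\beta-1$, and $\sN$ is spanned by $y\mapsto\int_0^\infty e^{-t}\E X_t^y\,\d t$.
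\end{exa}

\begin{exa}\label{ou}
Let $\Gamma$ be a matrix whose eigenvalues have negative real parts. Let $F,S$ be $C^1$ with bounded derivatives. Let $g\in C^2(\R^d,\R^k)$ have bounded first and second derivatives, with $1,g_1,\dots,g_k$ linearly independent. Consider
\[\d X_t=\big(\Gamma X_t+F(\mu_t(g))\big)\d t+S(\mu_t(g))\d B_t,\]
with no rank condition on $S$. A stationary distribution $\mi$ is locally exponentially stable if and only if $\det(I-\hat\Theta(z))\ne0$ for $\Re z\ge0$, where
\[\Theta_{ij}(t)=\mi(\nabla g_i)\cdot e^{t\Gamma}\partial_jF+\Tr\big(\mi(\nabla^2g_i)\,e^{t\Gamma}(\partial_jS)S^*e^{t\Gamma^*}\big)\]
and $S,\partial_jF,\partial_jS$ are evaluated at $\mi(g)$.
\end{exa}

The last example shows the limits of Theorem \ref{thm1}.

\begin{exa}\label{sharp}
Consider $\d X_t=-X_t\d t+\E[g(X_t)]\d B_t$ on $\R$, with $g(0)=0$ and $\mi=\delta_0$. Here $\bar A=0$, and the linearized semigroup is $P_tf(x)=f(e^{-t}x)$.

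(1) For $g(y)=y$, all assumptions hold in case (S) and $\Lambda(t)=\|Q_t\|=e^{-t}$. Yet \eqref{stab} fails for $\la=\la_*=1$, and $\mu_0\mapsto\mu_t$ is not Fr\'echet differentiable at $\mi$ for any $t>0$.

(2) For $g=\sin$ and $\phi(s)=s^\alpha$ with $0<\alpha<1$, only the condition $\phi(s)\le Ks$ is violated. We have $\|P_t\|=e^{-\alpha t}$, but \eqref{stab} fails for all $\delta,C,\la$.

(3) For $g(y)=2|y|$, only the differentiability of $a_x$ is violated. We have $\|P_t\|=e^{-t}$, but $\mi$ is unstable.
\end{exa}

\section{Regularity of controlled diffusions}

In Sections 3--5 we assume {\bf(A1)}--{\bf(A3)}. We begin with some facts about the metric.

\begin{lem}\label{metric}
We have $\|\rho V\|<\infty$, and convergence in $\sP_{V,\phi}$ implies weak convergence. The supremum defining $\|\nu\|$ may be restricted to $f\in\sE$. The finitely supported elements are dense in $\sM$.
\end{lem}
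\begin{proof}
Since $|\nabla\log V|\le K/\rho$, we have $V\le CV(x)$ on the ball $B(x,\rho(x)/2)$. For $y$ in this ball, $|\nabla(\rho V)|\le CV$ and \eqref{phi} give $|(\rho V)(x)-(\rho V)(y)|\le C\phi(|x-y|)V(x)$. For other $y$, we have $\rho(x)+\rho(y)\le C\phi(|x-y|)$. Hence $\|\rho V\|<\infty$. By \eqref{phi}, bounded Lipschitz functions have finite norm, which gives the weak convergence.

As $V(x+v)\le e^{K|v|}V(x)$, mollification at scale $\ep$ increases $\|f\|$ by a factor of at most $e^{K\ep}$. This proves the second sentence. Finally, let $T_n$ be a Borel map with finite range such that $|T_nx-x|\le1/n$ for $|x|\le n$, and $T_nx=0$ otherwise. By dominated convergence,
\[\|\mu\circ T_n^{-1}-\mu\|\le\int\phi(|T_nx-x|)\big(V(T_nx)+V(x)\big)\mu(\d x)\to0.\qedhere\]
\end{proof}

Let $u$ be a control. In case (S), let $X^{x,u}$ be the strong solution, started at $x$, of the SDE with coefficients $(\bar b,\bar\sigma)+u_t$, and put $P_t^uf(x)=\E f(X_t^{x,u})$. In case (G), put
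\[M_t^{x,u}=\int_0^tu_s(X_s^x)\cdot\d B_s,\qquad Z_t^{x,u}=e^{M_t^{x,u}-\frac12\langle M^{x,u}\rangle_t},\qquad P_t^uf(x)=\E[Z_t^{x,u}f(X_t^x)].\]
By Girsanov's theorem, this is the transition operator of the weakly well-posed SDE with coefficients $(\bar b+\bar\sigma u_t,\bar\sigma)$. In both cases, the solutions of \eqref{main} correspond to the continuous paths with $\mu_t=\mu_0P_t^u$ and $u_t=H(\mu_t)$. Let $I_t(u)=(\int_0^t|u_s|_0^2\d s)^{1/2}$.

\begin{lem}\label{est}
For $T,L>0$ there is $C$ such that, for $t\le T$, $[u],[v]\le L$ and $f\in\sE$ with $\|f\|\le1$,
\begin{equation}\label{basic}
\|P_t^uf\|\le C,\qquad|P_t^uf-P_t^vf|\le C\rho V\,I_t(u-v),\qquad|G_t^uf|\le C\rho V\,I_t(u).
\end{equation}
In case (G) we also have
\begin{equation}\label{basicG}
\|G_t^uf\|\le C[u],\qquad|P_t^uf-P_tf-G_t^uf|\le CV[u]^2.
\end{equation}
For $\mu\in\sP_{V,\phi}$, the path $t\mapsto\mu P_t^u$ is continuous in $\sP_{V,\phi}$.
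\end{lem}
\begin{proof}
\emph{Case (S).} Each $u_t$ is $KL$-Lipschitz and $|u_t|\le L\rho$. By {\bf(A1)}, It\^o's formula and the inequalities of Burkholder and Gronwall give, for $p\ge2$,
\begin{gather}
\|V(X_t^{x,u})\|_p\le CV(x),\qquad\|\langle X_t^{x,u}\rangle\|_p\le C\langle x\rangle,\label{m1}\\
\Big\|\sup_{t\le T}|X_t^{x,u}-X_t^{y,v}|\Big\|_p\le C\big(|x-y|+\rho(x)[u-v]\big),\label{m2}\\
\|X_t^{x,u}-X_t^{x,v}\|_2\le C\rho(x)I_t(u-v),\qquad\|\eta_t^{x,0,u}\|_2\le C\rho(x)I_t(u),\label{m3}
\end{gather}
and $\|\eta_t^{x,e,u}\|_p\le C(|e|+\rho(x)[u])$. By \eqref{phi} and \eqref{m2}, $\|\phi(|X_t^{x,u}-X_t^{y,u}|)\|_p\le C\phi(|x-y|)$. Hence
\begin{equation}\label{m4}
\|f(X_t^{x,u})-f(X_t^{y,u})\|_2\le C\phi(|x-y|)(V(x)+V(y)),
\end{equation}
which gives the first bound in \eqref{basic}. The other two follow from \eqref{m1}, \eqref{m3}, $\phi(s)\le Ks$ and $|\nabla f|\le2KV$.

\emph{Case (G).} Estimates \eqref{m1}, \eqref{m2} and \eqref{m4} remain true for $u=v=0$. Let $\tilde X^x$ be an independent copy of $X^x$. Since $\bar\sigma$ is bounded and $\bar b$ is one-sided Lipschitz, $\|X_t^x-\tilde X_t^x\|_4\le C$. Thus
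\begin{equation}\label{var}
\|f(X_t^x)-P_tf(x)\|_2\le\|f(X_t^x)-f(\tilde X_t^x)\|_2\le CV(x).
\end{equation}
All moments of $Z_t^{x,u}$ are bounded. From $\d Z=Z\,\d M$, the It\^o isometry and Gronwall's inequality we get
\begin{gather*}
\|Z_t^{x,u}-Z_t^{x,v}\|_2\le CI_t(u-v),\quad\|M_t^{x,u}\|_2\le I_t(u),\quad\|Z_t^{x,u}-1-M_t^{x,u}\|_2\le C[u]^2,\\
\|Z_t^{x,u}-Z_t^{y,u}\|_2+\|M_t^{x,u}-M_t^{y,u}\|_2\le C[u]\phi(|x-y|).
\end{gather*}
The variables in the first line are centered, so \eqref{var} gives the three pointwise bounds. For $Y^x=Z_t^{x,u}$ or $Y^x=M_t^{x,u}$,
\[
\E[f(X_t^x)Y^x]-\E[f(X_t^y)Y^y]=\E\big[(f(X_t^x)-f(X_t^y))Y^x\big]+\E\big[(f(X_t^y)-P_tf(y))(Y^x-Y^y)\big].
\]
With \eqref{m4} and \eqref{var}, this bounds $\|P_t^uf\|$ and $\|G_t^uf\|$.

In both cases, let $Y$ be the controlled process started at $x$. By \eqref{phi} and \eqref{m1}, the expectations of $(1+\phi(|Y_t|))V(Y_t)$ and of $\phi(|Y_t-Y_s|)(V(Y_t)+V(Y_s))$ are at most $C(1+\phi(|x|))V(x)$. The second one tends to $0$ as $s\to t$. Integration against $\mu$ proves the last assertion.
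\end{proof}

\begin{lem}\label{wp}
For $T>0$ there are $\delta_T,C_T>0$ such that \eqref{main} has a solution on $[0,T]$, unique in law, whenever $\|\nu_0\|\le\delta_T$. Two such solutions satisfy $\|\mu_t-\mu'_t\|\le C_T\|\mu_0-\mu_0'\|$. In particular, $\|\nu_t\|\le C_T\|\nu_0\|$.
\end{lem}
\begin{proof}
Let $\|\nu_0\|\le1$, so that $\mu_0(\rho V)\le C$ by Lemma \ref{metric}. The map $\tilde H=H/(1\vee|H|_1)$ is $2K$-Lipschitz. For $[u],[v]\le1$, \eqref{basic} gives $|\tilde H(\mu_0P_t^u)-\tilde H(\mu_0P_t^v)|_1\le CI_t(u-v)$. Picard iteration therefore yields a control with $u_t=\tilde H(\mu_0P_t^u)$. For two paths obtained in this way, \eqref{basic} gives
\[\|\mu_t-\mu_t'\|^2\le C\|\mu_0-\mu_0'\|^2+C\int_0^t\|\mu_s-\mu_s'\|^2\d s,\]
and the Lipschitz bound follows. Taking $\mu'_t\equiv\mi$ shows that $\tilde H(\mu_t)=H(\mu_t)$ when $\|\nu_0\|$ is small. The same inequality, with a larger $L$ in Lemma \ref{est}, gives uniqueness.
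\end{proof}

We call a set $\cK\subset\sE$ \emph{regular} if it is bounded and, in case (S), the family $\{\nabla f:f\in\cK\}$ is equicontinuous at every point. Bounded subsets of finite dimensional subspaces are regular. The next lemma takes the place of elliptic smoothing.

\begin{lem}\label{expand}
Let $\cK$ be regular and $T>0$. Then $\{P_tf:t\le T,f\in\cK\}$ is regular, and
\begin{equation}\label{resp}
\sup_{t\le T,\,f\in\cK}\big|\mu(P_t^uf-P_tf)-D_t[u]f\big|=o([u])\quad\text{as }\|\mu-\mi\|+[u]\to0.
\end{equation}
In case (G), the left side is at most $C[u]([u]+\|\mu-\mi\|)$.
\end{lem}
\begin{proof}
Case (G) follows from \eqref{basic} and \eqref{basicG}. In case (S), take $x_n\to x$, $0<\ep_n\to0$, $|e_n|\le1$, $[v_n]\le1$, $t_n\le T$ and $f_n\in\cK$. Write $X=X^x$ and $\eta^n=\eta^{x,e_n,v_n}$. We claim that
\begin{equation}\label{claim}
\Delta_n(x_n,x):=\frac{P_{t_n}^{\ep_nv_n}f_n(x_n+\ep_ne_n)-P_{t_n}f_n(x_n)}{\ep_n}-\E\big[\nabla f_n(X_{t_n})\cdot\eta^n_{t_n}\big]\longrightarrow0.
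\end{equation}

Let $X^n=X^{x_n}$, $Y^n=X^{x_n+\ep_ne_n,\ep_nv_n}$ and $\zeta^n=(Y^n-X^n)/\ep_n$. By \eqref{m2}, $\sup_{t\le T}|\zeta_t^n|$ is bounded in every $L^p$, and $X^n,Y^n\to X$ uniformly on $[0,T]$ in probability. Moreover, $\nabla\bar b$ and $\nabla\bar\sigma$ are continuous, and the $v_n$ are uniformly Lipschitz. So $\zeta^n$ solves the equation \eqref{eta} of $\eta^n$ with an extra term $\alpha^n_t\d t+\beta_t^n\d B_t$, where $\sup_{t\le T}(|\alpha_t^n|+|\beta_t^n|)\to0$ in probability.

Let $\tau_n$ be the first time at which $E^n_t:=\int_0^t(|\alpha^n_s|^2+|\beta^n_s|^2)\d s$ reaches $1$. Since $\xi\cdot\nabla_\xi\bar b\le K|\xi|^2$ and $\nabla\bar\sigma$ is bounded, It\^o's formula gives
\[\sup_{t\le T}\E|\zeta^n_{t\wedge\tau_n}-\eta^n_{t\wedge\tau_n}|^2\le C\,\E[E_T^n\wedge1]\to0.\]
As $\P(\tau_n\le T)\to0$, we get $\zeta^n_{t_n}-\eta^n_{t_n}\to0$ in probability. Now $\Delta_n$ is the expectation of
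\[\int_0^1\nabla f_n(X^n_{t_n}+\theta\ep_n\zeta^n_{t_n})\cdot\zeta^n_{t_n}\d\theta-\nabla f_n(X_{t_n})\cdot\eta^n_{t_n}.\]
This variable tends to $0$ in probability, because the $\nabla f_n$ are bounded and uniformly equicontinuous on compact sets. Its modulus is at most $C|\zeta^n|(V(X^n)+V(Y^n))+C|\eta^n|V(X)$ at time $t_n$, so it is bounded in $L^2$. This proves \eqref{claim}.

For $v_n=0$, \eqref{claim} says that there are vectors $\ell_{t,f}(x)$ with
\[P_tf(y)-P_tf(y')=\ell_{t,f}(x)\cdot(y-y')+o(|y-y'|)\quad\text{as }y,y'\to x,\]
uniformly in $t\le T$ and $f\in\cK$. Hence the $P_tf$ are differentiable and their gradients are equicontinuous at every $x$.

Finally, let $\|\mu_n-\mi\|\to0$ and $u_n=\ep_nv_n$ with $\ep_n=[u_n]\to0$. By Lemma \ref{metric} and Skorokhod's theorem, there are $\xi_n\to\xi$ a.s.\ with laws $\mu_n$ and $\mi$, and $(\rho V)(\xi_n)$ is uniformly integrable. Take $e_n=0$. By \eqref{basic}, $|\Delta_n(\xi_n,\xi)|\le C(\rho V)(\xi_n)+C(\rho V)(\xi)$. So \eqref{claim} gives $\E\Delta_n(\xi_n,\xi)\to0$, which is \eqref{resp}.
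\end{proof}

\section{Generation and regularity of the linearized semigroup}

\subsection{Construction of $Q_t$}

Apply {\bf(A3)} to $(1-\ep)\mi+\ep\delta_y$ and $(1-\ep)\mi+\ep\delta_{y'}$, divide by $\ep$, and let $\ep\to0$. This gives, componentwise,
\begin{equation}\label{abound}
\|a_x\|\le K\rho(x),\qquad\|a_x-a_{x'}\|\le K\phi(|x-x'|).
\end{equation}
By {\bf(A3)} and Lemma \ref{expand}, the components of the functions $P_ta_x/\rho(x)$, for $t\le T$ and $x\in\R^d$, form a regular set $\cF_T$. Our weak seminorm is
\[q_T(\nu)=\sup_{g\in\cF_T}|\nu(g)|\le C_T\|\nu\|.\]
By \eqref{basic} and \eqref{abound}, the functions $x\mapsto\nu(P_ta_x)$ and $x\mapsto D_t[w]a_x$ have $|\cdot|_1$-norms at most $C_T\|\nu\|$ and $C_TI_t(w)$. So Picard iteration gives a unique solution of \eqref{volt}, which is linear in $\nu$. By Gronwall's inequality,
\begin{equation}\label{wbound}
\sup_{t\le T}|w_t^\nu|_0\le C_Tq_T(\nu).
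\end{equation}

\begin{lem}\label{Rlem}
For $f\in\sE$ and $\nu\in\sM$, we have $R_tf\in\sE$ and $\nu(R_tf)=D_t[w^\nu]f$. The set $\{R_tf:t\le T,\|f\|\le1\}$ is regular. Each $R_t$ maps regular sets to relatively compact subsets of $\sE$.
\end{lem}
\begin{proof}
Let $\|f\|\le1$ and $t\le T$. By \eqref{basic} and \eqref{wbound}, $|D_t[w^\nu]f|\le Cq_T(\nu)$. The identity holds for finitely supported $\nu$ by linearity. Taking $\nu=\delta_y-\delta_{y'}$ gives $\|R_tf\|\le C$, and then the identity extends to $\sM$ by density. For $\nu=\delta_y-\mi$ it shows that $\mi(R_tf)=0$.

In case (S), consider the functions vanishing at $0$, with the topology of pointwise convergence. The dual space consists of the finitely supported $\nu\in\sM$. Since $|\nu(R_tf)|\le Cq_T(\nu)$, the bipolar theorem places $R_tf-R_tf(0)$ in the closure of the absolutely convex hull of $\{C(g-g(0)):g\in\cF_T\}$. By the Arzel\`a--Ascoli theorem, this hull is relatively compact in $C^1_{\rm loc}$. So its pointwise closure is a compact subset of $C^1_{\rm loc}$. This proves regularity.

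Let $(f_n)$ be a sequence in a regular set. After extraction, $f_n-f_n(0)$ converges locally uniformly, together with its gradient in case (S). By \eqref{m3} and \eqref{wbound}, $\|R_tf\|$ is bounded by
\[C\int\rho(x)\|\nabla f(X_t^x)\|_2\,\mi(\d x)\quad\text{in case (S)},\qquad C\int\|f(X_t^x)-P_tf(x)\|_2\,\mi(\d x)\quad\text{in case (G)}.\]
For $f=f_n-f_m$, the integrands tend to $0$ as $n,m\to\infty$ by \eqref{m1}, and they are dominated by $C\rho V$. Thus $(R_tf_n)$ is a Cauchy sequence.
\end{proof}

\subsection{$Q_t$ as a weak derivative of the nonlinear semigroup}

\begin{prp}\label{weak}
Let $T>0$ and let $\cK$ be regular. As $\|\nu_0\|\to0$, uniformly in $t\le T$,
\begin{gather}
\sup_{f\in\cK}|\nu_t(f)-\nu_0(Q_tf)|=o(\|\nu_0\|),\label{W1}\\
\|\nu_t-\nu_0Q_t\|\le C_Tq_T(\nu_0)+o(\|\nu_0\|).\label{W2}
\end{gather}
In case (G), if the error in \eqref{diffH} is $O(\|\mu-\mi\|^{1+\alpha})$ with $\alpha\in(0,1]$, then $\|\nu_t-\nu_0Q_t\|=O(\|\nu_0\|^{1+\alpha})$.
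\end{prp}
\begin{proof}
Let $u_t=H(\mu_t)$ and $w=w^{\nu_0}$. By Lemma \ref{wp}, $[u]\le C\|\nu_0\|$. For $f\in\sE$,
\begin{equation}\label{split}
\nu_t(f)-\nu_0(Q_tf)=\mu_0(P_t^uf-P_tf)-D_t[w]f.
\end{equation}
By \eqref{resp}, this equals $D_t[u-w]f+o(\|\nu_0\|)$ uniformly on regular sets.

Take for $f$ the components of $a_x/\rho(x)$. We have $\nu_0(Q_ta_x)=w_t(x)$ by \eqref{volt}, and $\nu_t(a_x)=u_t(x)+\rho(x)o(\|\nu_0\|)$ by \eqref{diffH}. Therefore
\[|u_t-w_t|_0\le CI_t(u-w)+o(\|\nu_0\|).\]
Gronwall's inequality gives $\sup_{t\le T}|u_t-w_t|_0=o(\|\nu_0\|)$, and \eqref{W1} follows.

For an arbitrary $f\in\sE$ with $\|f\|\le1$, \eqref{basic} bounds \eqref{split} by $C(I_T(u)+I_T(w))\le2CI_T(w)+o(\|\nu_0\|)$. With \eqref{wbound}, this is \eqref{W2}. Under the last hypothesis the unit ball is regular, and every $o(\|\nu_0\|)$ above is $O(\|\nu_0\|^{1+\alpha})$.
\end{proof}

Take $\mu_0=(1-\ep)\mi+\ep\delta_y$. By \eqref{W1} and the flow property,
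\[\ep Q_{s+t}f(y)+o(\ep)=\nu_{s+t}(f)=\nu_s(Q_tf)+o(\ep)=\ep Q_sQ_tf(y)+o(\ep).\]
So $Q_t$ is a semigroup, and $\|Q_t\|$ is locally bounded by Lemmas \ref{est} and \ref{Rlem}. This proves Theorem \ref{thm1}(1). Also, $t\mapsto Q_tf(y)$ is continuous, being the locally uniform limit of $\ep^{-1}\nu_t(f)$.

\subsection{The elliptic case}

\begin{lem}\label{ident}
Hypotheses (H0)--(H4) of \cite{Z} imply {\bf(A1)}--{\bf(A3)} in case (G), with $(V,\phi)=(V_0,\phi_0)$ and a quadratic error in \eqref{diffH}. On $\sE$, $Q_t$ coincides with the semigroup $\tilde Q_t$ generated by $L_{\mi}+\bar A$ on $L^2(\mi)$.
\end{lem}
\begin{proof}
Concavity of $\phi_0^2(\sqrt\cdot)$ makes $\phi_0(s)/s$ nonincreasing. In \cite{Z}, $\sigma$ and $\sigma^{-1}$ are bounded and Lipschitz, and (H0)--(H3) give {\bf(A1)}. Put $H(\mu)=\sigma^{-1}(b(\cdot,\mu)-\bar b)$ and $a(x,y)=\sigma(x)^{-1}D^F_{\mi}b(x,y)$. The bounds on $b(\cdot,\mu)-b(\cdot,\mu')$ in (H3) and (H4) say that $H$ is Lipschitz. The Lipschitz continuity of $D^F_\mu b$ in (H4) gives the quadratic error.

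It\^o's formula gives $f(X_t^x)=P_tf(x)+\int_0^t(\sigma^*\nabla P_{t-s}f)(X_s^x)\cdot\d B_s$. Hence $D_t[u]f=\int_0^t\mi(\sigma u_s\cdot\nabla P_{t-s}f)\d s$. By \eqref{abound}, the integral defining $\bar AP_{t-s}f$ is a Bochner integral in $\sE$. Since $w_s^\nu(x)=\nu(Q_sa_x)$, we obtain
\[Q_tf=P_tf+\int_0^tQ_s\bar AP_{t-s}f\,\d s,\qquad f\in\sE.\]
Here $\sE$ embeds continuously in $L^2(\mi)$. By \cite[Section 4]{Z}, $\|\nabla P_tf\|_{L^2(\mi)}\le Ct^{-1/2}\|f\|_{L^2(\mi)}$ for $t\le1$, and $L_{\mi}+\bar A$ has the same domain as $L_{\mi}$. So $\|\bar AP_t\|\le Ct^{-1/2}$. Differentiating $\tilde Q_sP_{t-s}f$ on this domain and using density shows that $\tilde Q_t$ satisfies the same identity. Thus $\Delta=\sup_{t\le t_0,\|f\|\le1}\|Q_tf-\tilde Q_tf\|_{L^2(\mi)}$ satisfies $\Delta\le C\sqrt{t_0}\,\Delta$. It vanishes for small $t_0$, and the semigroup property completes the proof.
\end{proof}

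\section{Proofs of the main results}

The constant in \eqref{W2} is not small, so a single step does not give a contraction. We use two time scales. On the first one, $T$, the linear flow contracts. On the second one, $NT$, the weak seminorm decays because of \eqref{W1}.

\begin{lem}\label{iter}
Let $\sN\subset\sE$ be a finite dimensional subspace, possibly $\{0\}$, which is invariant under all $Q_t$. Put $\pi\nu=\nu|_\sN$. Suppose that, for some $\la\in\R$ and $M\ge1$, all $t\ge0$ and all $\nu=\mu-\mi$ with $\mu\in\sP_{V,\phi}$,
\begin{equation}\label{lin}
\|\nu Q_t\|\le Me^{-\la t}\|\nu\|+C_t|\pi\nu|.
\end{equation}
Then for every $\la'<\la$ there are arbitrarily large $\tau$, and $C_0,\delta>0$ depending on $\tau$, such that
\[\|\nu_\tau\|\le e^{-\la'\tau}\|\nu_0\|+C_0|\pi\nu_0|\qquad\text{if }\|\nu_0\|\le\delta.\]
\end{lem}
\begin{proof}
Fix $T$ with $\theta:=Me^{-\la T}<e^{-\la'T}$. Let $N\ge1$ be fixed, $0\le n<N$ and $\|\nu_0\|\to0$. Below, $C$ does not depend on $N$, while $C_N$ may. Apply \eqref{W1} on $[0,NT]$ to $\cF_T$ and to the unit ball of $\sN$. With \eqref{lin} and $e^{-\la nT}\le\theta^n$, this gives
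\begin{gather*}
q_T(\nu_{nT})\le C\|\nu_0Q_{nT}\|+o(\|\nu_0\|)\le C\theta^n\|\nu_0\|+C_N|\pi\nu_0|+o(\|\nu_0\|),\\
|\pi\nu_{nT}|\le C_N|\pi\nu_0|+o(\|\nu_0\|).
\end{gather*}
Now apply \eqref{W2} and \eqref{lin} on $[0,T]$ to the solution started at $\mu_{nT}$. Since $\|\nu_{nT}\|\le C_N\|\nu_0\|$, we get
\[\|\nu_{(n+1)T}\|\le\theta\|\nu_{nT}\|+C\theta^n\|\nu_0\|+C_N|\pi\nu_0|+o(\|\nu_0\|).\]
By iteration,
\[\|\nu_{NT}\|\le\big(\theta^N+CN\theta^{N-1}+o(1)\big)\|\nu_0\|+C_N|\pi\nu_0|.\]
For all large $N$ we have $\theta^N+CN\theta^{N-1}<e^{-\la'NT}$. Fix such an $N$, put $\tau=NT$, and then choose $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assertion (1) was proved in Section 4.

(2) Let $0<\la<\la_*$. Then \eqref{lin} holds with $\sN=\{0\}$ and an exponent larger than $\la$. By Lemma \ref{iter}, $\|\nu_\tau\|\le e^{-\la\tau}\|\nu_0\|$ on a ball of some radius $\delta_\la$. Iteration and Lemma \ref{wp} give a global solution and \eqref{stab}. Fix one exponent $\la_1\in(0,\la_*)$. The solutions starting in the ball of radius $\delta_{\la_1}$ all lie in the ball of radius $\delta_\la$ after a fixed time. So $\delta=\delta_{\la_1}$ serves for every $\la$.

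Conversely, suppose that \eqref{stab} holds. For $\mu\in\sP_{V,\phi}$, take $\mu_0=\mi+\ep(\mu-\mi)$. By (1),
\[|(\mu-\mi)(Q_tf)|=\lim_{\ep\to0}\ep^{-1}|\nu_t(f)|\le Ce^{-\la t}\|\mu-\mi\|\,\|f\|.\]
Hence $\Lambda(t)\le Ce^{-\la t}$ and $\la\le\la_*$.

(3) Let $r(t)=(1+t)^ke^{-\la t}$, and choose $\la'<\la$ with $(1+\alpha)\la'>\la$. By (2), $\|\nu_j\|\le Ce^{-\la'j}\|\nu_0\|$. Write $\nu_n=\nu_0Q_n+\sum_{j<n}(\nu_{j+1}-\nu_jQ_1)Q_{n-1-j}$. Proposition \ref{weak} gives
\[\|\nu_n\|\le Cr(n)\|\nu_0\|+Cr(n)\sum_{j<n}e^{\la(j+1)}\|\nu_j\|^{1+\alpha}\le Cr(n)\|\nu_0\|.\]
Lemma \ref{wp} extends this to all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) By Lemmas \ref{expand} and \ref{Rlem}, each $R_1P_jR_1$ is compact. Expanding $Q_n=(P_1+R_1)^n$, we see that $Q_n$ differs by a compact operator from
\[P_n+\sum_{j<n}P_jR_1P_{n-1-j},\]
whose norm is at most $Cne^{-\la_Pn}$. So the essential spectral radius of $Q_1$ is at most $e^{-\la_P}$. Outside any larger disc, the spectrum then consists of finitely many eigenvalues of finite algebraic multiplicity \cite[IV.1.20]{EN}.

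Let $\omega>-\la_P$ be such that the circle $|\zeta|=e^\omega$ misses the spectrum. Let $\Pi$ be the spectral projection of $Q_1$ for $\{|\zeta|>e^\omega\}$. It is real, has finite rank and commutes with every $Q_t$. On its range $\sN$, $Q_t$ is a continuous matrix semigroup $e^{tA}$. The eigenvalues of $A$ are exactly the $z\in\Sigma$ with $\Re z>\omega$. This proves finiteness, and it shows that the admissible $\omega$ are those outside $\Re\Sigma$. There are $\omega_1<\omega<\omega_2$ and $M\geq 1$ such that
\begin{equation}\label{dich}
\|Q_t(I-\Pi)\|\le Me^{\omega_1t},\qquad\|e^{-tA}\|\le Me^{-\omega_2t},\qquad t\geq0.
\end{equation}
If $\omega>\sup\Re\Sigma$, then $\Pi=0$ and $\la_*\ge-\omega$. On the other hand, an eigenfunction for $z\in\Sigma$ satisfies $(\delta_y-\mi)(Q_tf)=e^{zt}f(y)$, so that $\la_*\le-\Re z$. This proves (1).

\emph{Invariant cones.} Keep an admissible $\omega$ and the corresponding $\sN$ and $\pi$. By \eqref{dich}, \eqref{lin} holds with $\la=-\omega_1$. By Lemma \ref{iter} and \eqref{dich}, we can fix $\tau$ and $C_0$ such that, with $\gamma=e^{\omega\tau}$ and for small $\|\nu_0\|$,
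\begin{equation}\label{c1}
\|\nu_\tau\|\le\tfrac\gamma4\|\nu_0\|+C_0|\pi\nu_0|,\qquad|\xi e^{\tau A}|\ge4\gamma|\xi|\quad(\xi\in\sN^*).
\end{equation}
Let $0<\ep\le\ep_0:=\gamma/(4C_0)$. By \eqref{W1}, there is $\delta(\ep)>0$ such that $\|\nu_0\|\le\delta(\ep)$ implies \eqref{c1} and
\begin{equation}\label{c2}
|\pi\nu_\tau-(\pi\nu_0)e^{\tau A}|\le\gamma\ep\|\nu_0\|.
\end{equation}
For $\|\nu_0\|\le\delta(\ep)$ we obtain the following alternative.
\begin{itemize}
\item[(a)] If $|\pi\nu_0|\le\ep\|\nu_0\|$, then $\|\nu_\tau\|\le\frac\gamma2\|\nu_0\|$.
\item[(b)] If $|\pi\nu_0|>\ep\|\nu_0\|$, then $|\pi\nu_\tau|\ge2\gamma|\pi\nu_0|>\ep\|\nu_\tau\|$.
\end{itemize}
Once (b) occurs, it persists at the times $n\tau$ for as long as $\|\nu_{n\tau}\|\le\delta(\ep)$.

(2) Choose $\omega>0$ with $\sN\ne\{0\}$. Choose $y$ and $\ep$ with $|\pi(\delta_y-\mi)|>\ep\|\delta_y-\mi\|$. By (b) and $\gamma>1$, the solution started at $(1-s)\mi+s\delta_y$ leaves the ball of radius $\delta(\ep)$ for every small $s>0$.

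(3) Let $l_-\le l_+$ be the lower and upper limits of $t^{-1}\log\|\nu_t\|$. By Lemma \ref{wp}, they can be computed along $t=n\tau$. For each admissible $\omega$, either (a) applies at all large times $n\tau$ and $l_+<\omega$, or (b) applies from some time on and $l_->\omega$. Thus $[l_-,l_+]\cap(-\la_P,\infty)$ is contained in the discrete set $\Re\Sigma$. This is the assertion.

(4) Take $\omega=0$, so that $\gamma=1$, and put $\delta=\delta(\ep_0)$. For $\mu_0\in\sW$, alternative (b) with $\ep=\ep_0$ never occurs. Hence $\|\nu_{n\tau}\|\le2^{-n}\|\nu_0\|$. If also $\|\nu_0\|\le\delta(\ep)$, then (b) is excluded for this $\ep$ as well. Thus
\begin{equation}\label{tang}
|\pi\nu_0|=o(\|\nu_0\|)\qquad\text{on }\sW.
\end{equation}
The projection $\Pi$ is the same for all $\omega\in(-\la_s,0]$, so \eqref{lin} holds with every exponent below $\la_s$. For $0<\la<\la_s$, Lemma \ref{iter} and \eqref{tang} give $\tau'$ such that $\|\nu_{\tau'}\|\le e^{-\la\tau'}\|\nu_0\|$ for $\mu_0\in\sW$ near $\mi$. The set $\sW$ is forward invariant and is uniformly attracted by $\mi$, so \eqref{stab} holds on $\sW$.

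Since $\mi\in\sW$, only $\mu'$ with $\|\mu'-\mi\|\le2\|\nu\|$ matter in \eqref{dist}. For these, \eqref{tang} gives $|\pi\nu|\le\|\mu-\mu'\|+o(\|\nu\|)$. This is the lower bound. If $\sN=\{0\}$, then $\sW$ contains a ball and the upper bound is trivial. Let $\sN\neq\{0\}$.

\emph{A deformation of $\mu$.} We construct $\mu^\xi\in\sP_{V,\phi}$, continuous in $\xi\in\sN^*$, such that for small $|\xi|$ and $\|\nu\|$,
\begin{equation}\label{deform}
\|\mu^\xi-\mu\|\le C_1|\xi|,\qquad|\pi(\mu^\xi-\mu)-\xi|\le|\xi|/2.
\end{equation}
To $v\in C_c^\infty$, associate the element $f\mapsto\mi(v\cdot\nabla f)$ of $\sN^*$ in case (S), where $v$ is a vector field, and $f\mapsto\mi(vf)$ in case (G). This linear map is onto. Otherwise, some $0\neq f\in\sN$ would satisfy $\nabla f=0$, respectively $f=0$, $\mi$-almost everywhere. By stationarity, $D_t[u]f=0$ for all $t$ and $u$. Then $Q_tf=P_tf\to0$, which contradicts \eqref{dich}.

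Let $\xi\mapsto v_\xi$ be a linear right inverse. Put $\mu^\xi=\mu\circ({\rm id}+v_\xi)^{-1}$ in case (S), and $\mu^\xi=(1+v_\xi-\mu(v_\xi))\mu$ in case (G). Then $(\mu^\xi-\mu)(f)$ equals
\[\int_0^1\mu\big(v_\xi\cdot\nabla f(\cdot+\theta v_\xi)\big)\d\theta,\qquad\text{respectively}\qquad\mu(v_\xi f)-\mu(v_\xi)\mu(f).\]
The $v_\xi$ have a common compact support, and $\mu\to\mi$ weakly as $\|\nu\|\to0$. So \eqref{deform} follows.

\emph{A degree argument.} Let $\ep\le\ep_0\wedge(8C_1)^{-1}$, and put
\[r=4|\pi\nu|+8\ep\|\nu\|,\qquad\ell=\|\nu\|+C_1r,\qquad O_0=\{\xi:|\xi|<r\}.\]
Assume that $\|\nu\|>0$ is so small that \eqref{deform} holds on $\overline{O_0}$ and $\ell\le\delta(\ep)$. Let $\mi+\nu_t^\xi$ be the solution started at $\mu^\xi$. Define $F_n(\xi)=\pi\nu_{n\tau}^\xi$ and $O_{n+1}=\{\xi\in O_n:|F_n(\xi)|<\ep\ell\}$. We show by induction that $F_n$ is defined and continuous on $\overline{O_n}$, and that
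\begin{equation}\label{ind}
\|\nu^\xi_{n\tau}\|\le\ell\ \text{ on }\overline{O_n},\qquad|F_n|\ge\ep\ell\ \text{ on }\partial O_n,\qquad\deg(F_n,O_n,0)\ne0.
\end{equation}
On $\partial O_0$ we have $|F_0(\xi)-\xi|\le3r/4$ by \eqref{deform}. Since $r/4\ge\ep\ell$, \eqref{ind} holds for $n=0$.

Assume \eqref{ind} for $n$. By excision, $\deg(F_n,O_{n+1},0)\ne0$. We have $|F_n|\le\ep\ell$ on $\overline{O_{n+1}}$, with equality on the boundary. So \eqref{c1} gives $\|\nu^\xi_{(n+1)\tau}\|\le\ell$ on $\overline{O_{n+1}}$, and $F_{n+1}$ is continuous there by Lemma \ref{wp}. On $\partial O_{n+1}$, \eqref{c1} and \eqref{c2} give
\[|F_ne^{\tau A}|\ge4\ep\ell,\qquad|F_{n+1}-F_ne^{\tau A}|\le\ep\ell.\]
Hence $|F_{n+1}|\geq\ep\ell$ there, and by homotopy invariance $\deg(F_{n+1},O_{n+1},0)=\pm\deg(F_n,O_{n+1},0)$. This proves \eqref{ind} for $n+1$.

The compact sets $\overline{O_n}$ are nonempty and decreasing. Let $\xi$ lie in their intersection. By Lemma \ref{wp}, $\sup_t\|\nu_t^\xi\|\le C\ell\le\delta$ when $\|\nu\|$ is small. So $\mu^\xi\in\sW$, and $\|\mu^\xi-\mu\|\le4C_1|\pi\nu|+8C_1\ep\|\nu\|$. As $\ep$ is arbitrary, this is the upper bound in \eqref{dist}.
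\end{proof}

\begin{proof}[Proof of Corollary \ref{nec}]
By Theorem \ref{thm2}(1), it suffices to show that stability implies \eqref{contr}. For a ball $B$ centered at $y$, the measure $\delta_x-\mi(\cdot\,|B)$ is a positive multiple of some $\mu-\mi$. It tends to $\delta_x-\delta_y$ as $B$ shrinks. Hence $\|Q_t\|=\Lambda(t)$, which decays exponentially by Theorem \ref{thm1}.

The operators $R_1Q_jR_1$ are compact, because $Q_j$ preserves regular sets. Expanding $P_n=(Q_1-R_1)^n$ as above shows that the essential spectral radius of $P_1$ is less than $1$. If $P_1f=\zeta f$ with $|\zeta|\ge1$, then $\mi(|f|)\le\mi(|P_nf|)\to0$, and $f=0$ by continuity. So the spectral radius of $P_1$ is less than $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Wp}]
Let $d_t=\WW_p(\mu_t,\mi)$ and $\la<\la'<\la_0\wedge\la_*$. By H\"older's inequality, $\|\nu_0\|\le Cd_0$ when $d_0\le1$. For small $d_0$, Theorem \ref{thm1} gives $|H(\mu_t)|_1\le Ce^{-\la't}d_0$. By \eqref{m2}, $\WW_p(\mu P_t^u,\mu P_t)\le C_T\mu(\rho^p)^{1/p}[u]$ for $t\le T$. For a large fixed $T$, we therefore have
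\[d_{(n+1)T}\le e^{-\la'T}d_{nT}+C_Te^{-\la'nT}d_0\]
as long as $\mu_{nT}$ is in the given ball. By induction, for small $d_0$ it stays there and $d_{nT}\le C(1+n)e^{-\la'nT}d_0$. The same bounds control the intermediate times.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
Differentiate $\mi P^{\ep u}_{s+t}=(\mi P_s^{\ep u})P_t^{\ep u_{s+\cdot}}$ at $\ep=0$, using \eqref{resp}. This gives
\begin{equation}\label{coc}
D_{s+t}[u]f=D_s[u]P_tf+D_t[u_{s+\cdot}]f.
\end{equation}
By \eqref{basic}, $c\mapsto D_t[ch_j]f$ is bounded for the norm of $L^2(0,t)$. So it has the form $\int_0^t\theta^f_j(t-s)c(s)\d s$. By \eqref{coc} with $u=0$ on $[0,s]$, the kernel $\theta_j^f$ does not depend on $t$. By \eqref{coc} with $u$ supported in $[0,1]$,
\[\|\theta_j^f\|_{L^2(n,n+1)}\le C\|P_nf\|\le Ce^{-\la_Pn}\|f\|.\]
Hence $\hat\theta_j^f$ converges absolutely and is analytic for $\Re z>-\la_P$. Put $\Theta_{ij}=\theta_j^{g_i}$ and $g=(g_1,\dots,g_k)$.

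Since $w_t^\nu=\sum_j\nu(Q_tg_j)h_j$, the pointwise Laplace transform of \eqref{defQ} reads
\begin{equation}\label{lap}
\hat Q(z)f=\hat P(z)f+\hat\theta^f(z)\cdot\hat Q(z)g,\qquad(I-\hat\Theta(z))\hat Q(z)g=\hat P(z)g
\end{equation}
for large $\Re z$. By \eqref{dich}, $\hat Q(z)f(y)$ extends meromorphically to $\Re z>-\la_P$. Its poles lie in $\Sigma$, and its residue at $z\in\Sigma$ is given by the projection onto the generalized eigenspace. The identities \eqref{lap} persist.

If $I-\hat\Theta(z)$ is invertible, they show that there is no pole at $z$ for any $f$, so $z\notin\Sigma$. Conversely, let $z\notin\Sigma$. The operator $\hat P(z)$ is injective: applying $P_s$ to $\hat P(z)f=0$ gives $\int_s^\infty e^{-zt}P_tf\,\d t=0$ for all $s$, and so $f=0$. Thus the components of $\hat P(z)g$ are linearly independent, and the second identity forces $I-\hat\Theta(z)$ to be invertible. Finally, if $k=1$ and $z$ is a simple zero, \eqref{lap} shows that every residue at $z$ is a multiple of $\hat P(z)g_1$.
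\end{proof}

\section{Proofs of examples}

\begin{proof}[Proof of Example \ref{dawson}]
Let $m$ be the mean of $\mi$. Assumptions {\bf(A1)}--{\bf(A3)} hold in case (S) with $\rho=\langle\cdot\rangle$ and $H(\mu)=\mu(g)h$. Here $g(y)=y-m$, and $h=(\beta,0)$ in (1), while $h=(\beta,-\kappa)$ in (2). For any frozen value of the mean, the difference of two solutions solves a scalar linear SDE. Its drift coefficient is at most $1-\beta$ and its diffusion coefficient is bounded. Therefore
\begin{equation}\label{dc}
\E|X_t^x-X_t^y|\le e^{-(\beta-1)t}|x-y|,
\end{equation}
and \eqref{contr} holds with $\la_P=\beta-1$.

(1) For $u=ch$ with $c\ge0$, variation of constants in \eqref{eta} gives $\eta_t\ge0$. So $\Theta\ge0$. Hence $|\hat\Theta(z)|\le\hat\Theta(0)$ for $\Re z\ge0$, and $\hat\Theta$ decreases continuously to $0$ on $[0,\infty)$. Thus $1-\hat\Theta$ has a zero with $\Re z\ge0$ if and only if $\hat\Theta(0)\ge1$, and it has a positive zero if $\hat\Theta(0)>1$.

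It remains to show that $\Psi'(m)=\hat\Theta(0)$. By \eqref{dc}, the equation frozen at $m+\ep$ has a unique invariant law $\mu^\ep$ with finite mean. By \eqref{dc} and \eqref{basic}, $\WW_1(\mu^\ep,\mi)\le C|\ep|$. For fixed $T$, \eqref{dc} and \eqref{resp} give
\[\Psi(m+\ep)-m=\mu^\ep(P_T^{\ep h}g)=\ep\int_0^T\Theta(t)\d t+o(\ep)+O(|\ep|e^{-(\beta-1)T}),\]
where the last constant does not depend on $T$. Divide by $\ep$, let $\ep\to0$, and then let $T\to\infty$.

(2) For $\mi=\delta_m$ with $m\in\{0,\pm1\}$, we have $X^m\equiv m$. By \eqref{eta}, $\frac{\d}{\d t}\E\eta_t=(1-3m^2-\beta)\E\eta_t+\beta c(t)$. Thus
\[1-\hat\Theta(z)=\frac{z-1+3m^2}{z-1+3m^2+\beta}.\]
The only zero is simple. It is $-2$ for $m=\pm1$ and $1$ for $m=0$. Proposition \ref{det} and Theorem \ref{thm2} give the assertions.
\end{proof}

\begin{proof}[Proof of Example \ref{ou}]
We are in case (S) with $\rho\equiv1$, $h_j=(\partial_jF,\partial_jS)$ and observables $g_j-\mi(g_j)$. Condition \eqref{contr} holds because $X_t^x-X_t^y=e^{t\Gamma}(x-y)$. For $u=ch_j$,
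\[\eta_t=\int_0^tc(s)e^{(t-s)\Gamma}\big(\partial_jF\,\d s+\partial_jS\,\d B_s\big),\qquad X_t^x-\E X_t^x=\int_0^te^{(t-s)\Gamma}S\,\d B_s.\]
Apply Gaussian integration by parts to $\E[\nabla g_i(X_t^x)\cdot\eta_t]$ and integrate against $\mi$. This gives the stated $\Theta$. Proposition \ref{det} and Theorem \ref{thm2}(1) complete the proof.
\end{proof}

\begin{proof}[Proof of Example \ref{sharp}]
When $g$ is $y$ or $\sin y$ and $\phi(s)=s$, the controls $w^\nu$ have no drift component. So $D_t[w^\nu]f=f'(0)\E\eta_t=0$ and $Q_t=P_t$.

(1) The solution started at $x$ is $X_t=xe^{-t}(1+B_t)$. For every $x\neq0$,
\[\frac{\|\nu_t\|}{\|\nu_0\|}=e^{-t}\,\E|1+B_t|\ge e^{-t}\sqrt{2t/\pi}.\]
So \eqref{stab} fails for $\la=1$. A Fr\'echet derivative would equal $Q_t$ by Theorem \ref{thm1}(1). The ratio would then tend to $e^{-t}$ as $x\to0$, whereas $\E|1+B_t|>1$.

(2) Let $\mu_0=(1-\ep)\delta_0+\ep\delta_1$, so that $\|\nu_0\|=2\ep$. Proposition \ref{weak}, applied with $\phi(s)=s$, gives $\E\sin X_t=\ep\sin(e^{-t})+o(\ep)$ on $[0,1]$. Given $X_0=0$, the variable $X_1$ is therefore a centered Gaussian with standard deviation at least $c\ep$. Hence $\|\nu_1\|\ge\E|X_1|^\alpha\ge c'\ep^\alpha$, and $\|\nu_1\|/\|\nu_0\|\to\infty$.

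(3) A centered Gaussian initial law stays centered Gaussian. Its variance solves $v'=(8/\pi-2)v$, which tends to infinity for every $v(0)>0$.
\end{proof}

\end{document}
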